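\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PM}{\mathcal{P}\!\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Optimal size conditions for global solutions\\ of the parabolic-parabolic Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
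We determine how large the initial data of the parabolic-parabolic Keller--Segel system in $\R^d$, $d\ge3$, can be in critical pseudomeasure norms without causing blowup. As the relaxation time $\tau$ tends to infinity, we find the exact asymptotic boundary between global existence and finite time blowup, in terms of the sizes of the initial density and of a small initial chemoattractant. Without initial chemoattractant the threshold is $(1+o(1))(4\pi)^{d/2}\Gamma(d/2)\,\tau/\ln\tau$. As $\tau\to0$, the admissible size of the initial chemoattractant is of order exactly $1/(\tau|\ln\tau|)$. Biler, Boritchev and Brandolese had obtained the sufficient sizes $\tau/(\ln\tau)^3$ and $1/\sqrt\tau$. Our existence results require neither sign nor symmetry, and hold for $d=2$ as well.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla\varphi),\\
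&\tau\varphi_t=\Delta\varphi+u,\\
&u(0)=u_0,\quad\varphi(0)=\varphi_0,
\end{aligned}
\right.
\qquad x\in\R^d,\ t>0,
\tag{PP}
\end{equation}
for a density of cells $u$ attracted by a chemical $\varphi$ with relaxation time $\tau>0$. Data that are small in a scale invariant norm give global solutions, see \cite{Rac,Lem}, and \cite{BCGK} for the use of pseudomeasure spaces $\PM^a$ when $\tau=0$. We ask how the admissible size depends on $\tau$.

In the plane, Biler, Corrias and Dolbeault \cite{BCD} found self-similar solutions of mass at least $4\pi(\tau-1)/(e\ln\tau)$, and general data of size $\tau^{1/2-\eps}$ were treated in \cite{BGK,CEM}. The closest earlier work is that of Biler, Boritchev and Brandolese \cite[Theorem~2.1]{BBB1}. For $d\ge2$ they proved global existence under either of the conditions
\begin{align}
\|u_0\|_{\PM^{d-2}}&\le c\,b^3\tau^{1-b},& \|\nabla\varphi_0\|_{\PM^{d-1}}&\le c\,b^2&&(\tau\ge1,\ 0<b\le1),\label{old1}\\
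\|u_0\|_{\PM^{d-2}}&\le c,& \|\nabla\varphi_0\|_{\PM^{d-1}}&\le c/\sqrt\tau&&(0<\tau\le1),\label{old2}
\end{align}
with a logarithmic loss in \eqref{old2} if $d=2$. The best choice of $b$ allows $u_0$ of size $\tau/(\ln\tau)^3$. Their evidence for near optimality was blowup at size $\tau$ in two toy models \cite{BBB2}. For the Keller--Segel system itself, radial blowup in dimension $d\ge3$ is due to Winkler \cite{Wi1,Wi2}, with later criteria in \cite{Miz,LZ}. These results concern data of low free energy at a fixed $\tau$, and do not locate the threshold.

\subsection*{Overview of the results}

We say that the data have \emph{size} $(M,A)$, where $M>0$ and $A\ge0$, if
\[
\|u_0\|_{\PM^{d-2}}\le c_dM,\qquad\|\nabla\varphi_0\|_{\PM^{d-1}}\le c_dA,\qquad c_d=(4\pi)^{d/2}\Gamma(d/2).
\]
With this normalization the singular steady state $(2(d-2)|x|^{-2},-2\ln|x|)$ has size $(1,1)$.

For large $\tau$ and small $A$ the decisive quantity is
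\begin{equation}\label{Theta}
\Theta=\frac{A\ln\tau}{\ln(1+\tau A/M)}\qquad\Bigl(\Theta=\frac{M\ln\tau}{\tau}\ \text{ if }A=0\Bigr).
\end{equation}
By Theorem~\ref{th:large}, all data of size $(M,A)$ give global solutions if $\Theta\le1-\eps$, while for $d\ge3$ some of them blow up in finite time if $\Theta\ge1+\eps$. The critical curve is therefore
\[
M=\frac{A\tau}{\tau^A-1}.
\]
Heuristically, the drift multiplies the density by $e^\varphi$ on the scales between $\sqrt t$ and $\sqrt{t/\tau}$. As a function of $l=\ln(t/|x|^2)$, the quantity $y=tu/\tau$ then obeys $y'=y(A+y)$ with $y(0)=M/\tau$. This equation survives up to $l=\ln\tau$ exactly when $\Theta<1$.

For small $\tau$, Theorem~\ref{th:small} replaces $1/\sqrt\tau$ in \eqref{old2} by $1/(\tau\ln(e/\tau))$ for all $d\ge2$, and shows that this order is optimal for $d\ge3$.

Existence for large $\tau$ is proved with an explicit Fourier majorant, in the spirit of \cite{LJS}. For small $\tau$ we use a losing estimate of the kind known for transport equations \cite[Chapter~3]{BaChDa}. The blowup proofs rely on Winkler's idea \cite{Wi1} of bounding the energy by a sublinear power of its dissipation, here through a Pohozaev identity as in \cite{Miz,LZ}. For large $\tau$ we apply it to an energy taken relative to a subcritical solution, in the sense of \cite{Daf}. This shows that a global solution would stay close to the subcritical one. A test function argument of Kaplan's type \cite{Kap} for $e^{-\varphi}$ then gives a contradiction.

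\subsection*{Further developments}

Three questions are not settled here. We do not prove the blowup statements for $d=2$. For large $\tau$ the smallness required of $A$ depends on $\eps$, so the exact threshold at a fixed $A>0$ is not obtained. For small $\tau$ we find the optimal order but not the constant.

\subsection*{Notation}

All data are real valued. Unless stated otherwise, the constants $c,C,C_d>0$ and those implied by $\lesssim$ and $\approx$ depend only on $d$. We use $\widehat v(\xi)=\int v(x)e^{-i\xi\cdot x}\dd x$, we write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and we put
\[
r=|x|,\qquad k=|\xi|,\qquad s=tk^2.
\]
A positive function $F$ on $(0,\infty)$ is \emph{doubling} if $F(k')\lesssim F(k)$ whenever $k/2\le k'\le2k$.

\section{Study of {\rm(PP)} in pseudomeasure spaces for large $\tau$}

Recall that $\|v\|_{\PM^a}=\operatorname*{ess\,sup}|\xi|^a|\widehat v(\xi)|$. We take as unknowns the functions $f,g$ defined by
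\[
\widehat u=c_d\,k^{2-d}f,\qquad\widehat{\nabla\varphi}=i\xi\,c_d\,k^{-d}g.
\]
The data have size $(M,A)$ when $|f_0|\le M$ and $|g_0|\le A$. Since $c_d=2(2\pi)^d/|S^{d-1}|$, the integral formulation of (PP) used in \cite{BBB1} becomes
\begin{equation}\label{mild}
f=e^{-s}f_0+\cB(f,g),\qquad g=e^{-s/\tau}g_0+\cI f,
\end{equation}
where
\begin{gather*}
\cI f=\frac{k^2}\tau\int_0^te^{-(t-t')k^2/\tau}f(\xi,t')\dd t',\qquad
\cB(f,g)=k^2\int_0^te^{-(t-t')k^2}\cN(f,g)(\xi,t')\dd t',\\
\cN(f,g)(\xi)=\frac2{|S^{d-1}|}\int\frac{|\xi|^{d-4}\,\xi\cdot\eta}{|\xi-\eta|^{d-2}|\eta|^d}\,f(\xi-\eta)g(\eta)\dd\eta.
\end{gather*}
Solutions of \eqref{mild} are called mild solutions. The spaces $\mathcal X$ and $\mathscr Y_a$ of \cite{BBB1} correspond to the boundedness of $f$ and of $s^{1+(a-d)/2}f$, respectively. We call $(f,g)$ \emph{$\kappa$-tame} if
\begin{equation}\label{tame}
(1+s)|f|\le\kappa\tau,\qquad t\int k^{2-d}|f|\dd\xi\le\kappa\tau,\qquad|g|\le\kappa.
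\end{equation}

The data are \emph{regular} if $(1+k)^3(|f_0|+|g_0|)$ is bounded. Then $u_0$ and $\nabla\varphi_0$ are bounded, and by the standard local theory (PP) has a unique maximal solution with $u$ bounded on compact subintervals of $[0,T^*)$. It is smooth for $t>0$, and it preserves positivity and radial symmetry. It \emph{blows up} if $T^*<\infty$.

\begin{theorem}\label{th:large}
Let $0<\eps<1$, and let $\Theta$ be given by \eqref{Theta}.
\begin{itemize}
\item[(i)] Let $d\ge2$. There are $C_d,\kappa_d>0$ such that, if
\[
\ln\tau\ge C_d\,\eps^{-2},\qquad A\le\eps/C_d,\qquad\Theta\le1-\eps,
\]
then for all data of size $(M,A)$ the system {\rm(PP)} has a unique global $\kappa_d$-tame mild solution. It belongs to $\mathcal X\cap\mathscr Y_a$ for all $a\in[d-2,d)$. If the data are regular, there is no blowup.
\item[(ii)] Let $d\ge3$. There are $\tau_\eps,A_\eps>0$, depending on $d$ and $\eps$, such that, if
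\[
\tau\ge\tau_\eps,\qquad A\le A_\eps,\qquad\Theta\ge1+\eps,
\]
then the solution blows up for some regular, nonnegative, radial data of size $(M,A)$.
\end{itemize}
\end{theorem}

\begin{remark}
For large $\tau$, the case $\eps=1/2$ of (i) already replaces both $b^3$ and $b^2$ in \eqref{old1} by $b$. By uniqueness, homogeneous data give self-similar solutions.
\end{remark}

Let $M_*(\tau,A)$ be the infimum of those $M$ for which some regular data of size $(M,A)$ blow up. For $M=\mu\tau/\ln\tau$ and $A=\alpha/\ln\tau$ we have $\Theta=\alpha/\ln(1+\alpha/\mu)$, which gives the following.

\begin{corollary}
Let $d\ge3$ and $\alpha>0$. As $\tau\to\infty$,
\[
M_*(\tau,0)\sim\frac\tau{\ln\tau},\qquad M_*\Bigl(\tau,\frac\alpha{\ln\tau}\Bigr)\sim\frac\alpha{e^\alpha-1}\,\frac\tau{\ln\tau}.
\]
\end{corollary}

We now prove (i); part (ii) is proved in Section~\ref{sec:blow}. The estimates below hold equally on bounded time intervals. For $p\in\{2,\infty\}$, let $[f]_p(k)$ be the norm of $f$ in $L^p(\{k/2\le|\xi|\le2k\},|\xi|^{-d}\dd\xi)$, and let
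\[
\|f\|_{Z_p}=\sup_{k,t>0}\,(1+tk^2)^{3/4}[f(t)]_p(k).
\]
Split $\cN=\cN_1+\cN_2+\cN_3$, and likewise $\cB$, according to the regions $|\xi-\eta|\le\gamma|\xi|$, $|\eta|\le\gamma|\xi|$, and the rest. Here $0<\gamma\le1/32$, and $\gamma=1/32$ unless stated otherwise.

\begin{lemma}\label{lem:N}
If $[f]_p\le F$ and $[g]_p\le G$ with $F,G$ doubling, then
\begin{gather*}
[\cN_1]_p(k)\lesssim G(k)\int_0^\gamma F(k\rho)\rho\dd\rho,\qquad
[\cN_2]_p(k)\lesssim F(k)\int_0^\gamma G(k\rho)\dd\rho,\\
[\cN_3]_\infty(k)\le C_\gamma\int_1^\infty F(k\rho)G(k\rho)\rho^{2-d}\dd\rho.
\end{gather*}
For the factors under the integral signs, bounds with $p=2$ suffice. The first integral may be replaced by $k^{-2}\int|\zeta|^{2-d}|f(\zeta)|\dd\zeta$.
\end{lemma}

\begin{proof}
Let $\zeta=\xi-\eta$. In the first region $|\eta|\approx k$ and the kernel is $O(k^{-2}|\zeta|^{2-d})$. In the second, $|\zeta|\approx k$ and the kernel is $O(k^{-1}|\eta|^{1-d})$. In both cases we apply Young's inequality $L^1*L^p\subset L^p$ and compute the $L^1$ norm on dyadic shells. In the third region $|\eta|\approx|\zeta|\gtrsim k$ and the kernel is $O(k^{d-3}|\eta|^{3-2d})$, with constants depending on $\gamma$. There we apply the Cauchy--Schwarz inequality on each shell.
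\end{proof}

A weight $w(k,t)>0$ is \emph{admissible} if, for all $k,k'>0$ and $t'\le t$,
\[
w(k',t')\le\max\{1,k'/k\}^{d-2}\Bigl(\frac{1+tk^2}{1+t'k^2}\Bigr)^dw(k,t).
\]

\begin{lemma}\label{lem:B}
We have
\begin{equation}\label{B1}
\|\cB(f,g)\|_{Z_p}\lesssim\|f\|_{Z_p}\sup_{k,t}\,[g]_p,
\end{equation}
and, if $f$ satisfies the first two bounds in \eqref{tame},
\begin{equation}\label{B2}
\|\cB(f,g)\|_{Z_\infty}\lesssim\kappa\tau\sup\,(1+s)^{-1/4}|g|.
\end{equation}
For $p=\infty$ and $w$ admissible, we may divide by $w$ both $\cB(f,g)$ and $f$ in \eqref{B1}, and both $\cB(f,g)$ and $g$ in \eqref{B2}. Finally, $|\cI f|\lesssim\tau^{-1}\min\{s,s^{1/4}\}\|f\|_{Z_\infty}$.
\end{lemma}

\begin{proof}
In both cases Lemma~\ref{lem:N} bounds $\cN$ by the right-hand side times $(1+s^{-1/2})(1+s)^{-3/4}$. This remains true without the factor $\rho^{2-d}$, which can therefore absorb the first factor in the definition of admissibility. It remains to note that
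\[
\int_0^se^{-(s-\sigma)}\Bigl(\frac{1+s}{1+\sigma}\Bigr)^d\frac{1+\sigma^{-1/2}}{(1+\sigma)^{3/4}}\dd\sigma\lesssim(1+s)^{-3/4}.
\]
The bound for $\cI$ follows by dropping the exponential.
\end{proof}

The sharp constant comes from the next lemma. For $S>1$ and $0\le\sigma\le s$, put
\[
E(s,\sigma)=\min\bigl\{1,2e^{-(\sqrt s-\sqrt\sigma)/\sqrt S}\bigr\},\qquad\vartheta(s)=\min\{1,(C_1S/s)^{1/4}\},
\]
where $C_1$ is a large absolute constant.

\begin{lemma}\label{lem:maj}
Let $0<\eps<1$, $\ln S\ge C_d\eps^{-2}$, $0\le A\le\eps/C_d$, $m>0$ and
\begin{equation}\label{sub}
m\int_0^{(\ln S)/(1-\eps)}e^{Al}\dd l\le1.
\end{equation}
There are positive functions $F,Y$ with
\[
(1+s)F\lesssim Y,\qquad\int_0^sF\le Y(s)\le\frac4{\eps\ln S},
\]
such that the following holds with $G=(A+Y)\vartheta$.
\begin{itemize}
\item[(a)] $E(s,0)\le\vartheta(s)$ and $\int_0^sE(s,\sigma)F(\sigma)\dd\sigma\le Y(s)\vartheta(s)$.
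\item[(b)] If $|f|\le F(s)$ and $|g|\le G(s)$, then $me^{-s}+|\cB(f,g)|\le F(s)$, even if the integrand of $\cN$ is replaced by its modulus.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta=\eps/4$, and let $y$ solve
\[
y'=(1+\delta)y(A+y),\qquad y(0)=(1+\delta)m.
\]
The equation for $1/y$ is linear, and shows that the blowup time $l_*$ satisfies $(1+\delta)m\int_0^{(1+\delta)l_*}e^{Al}\dd l=1$. By \eqref{sub}, $(1+\delta)^2l_*\ge(\ln S)/(1-\eps)$, so $l_*\ge(1+\eps/2)\ln S$. Also $y(l)\le1/(l_*-l)$, because $y'\ge y^2$. Define
\[
Y(s)=y\Bigl(\int_0^s\frac{\vartheta(\sigma)}{1+\sigma}\dd\sigma\Bigr),\qquad H=\frac{YG}{1+s},\qquad
F=me^{-s}+\frac{\delta m}{4(1+s)^{5/4}}+(1+\delta)H.
\]
The argument of $y$ is at most $\ln S+C$, whence $Y\le4/(\eps\ln S)$. Thus $\kappa:=A+\sup Y$ is an arbitrarily small multiple of $\delta$ when $C_d$ is large. Since $Y'=(1+\delta)H$, we have $\int_0^sF\le Y(s)$. The bound $(1+s)F\lesssim Y$ is clear.

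Assertion (a) is now immediate for $s\le C_1S$. For $s\ge C_1S$, splitting at $\sigma=s/4$ bounds the integral by
\[
2e^{-\frac12\sqrt{s/S}}\,Y(s)+C\sqrt{sS}\;Y(s)/s\le C\sqrt{S/s}\;Y(s),
\]
and (a) follows if $C_1$ is large.

To prove (b), let $\widetilde F=m(1+s)^{-5/4}+H$, so that $F\lesssim\widetilde F$. The logarithmic derivatives of $Y$ and $A+Y$ lie in $[0,2\kappa/(1+s)]$. Hence $\widetilde F$ and $G$ are doubling, $|sG'|\le G$, the function $(1+s)^{3/4}\widetilde F$ is nonincreasing, and
\begin{equation}\label{props}
\frac H{1+s}\lesssim\kappa m(1+s)^{-5/4},\qquad\widetilde F(s\rho^2)\le\rho^{-5/2}\widetilde F(s)\quad(0<\rho\le1).
\end{equation}
Lemma~\ref{lem:N} and $G\le\kappa$ give $|\cN_2|+|\cN_3|\lesssim\kappa(1+s^{-1/2})\widetilde F$. In $\cN_1$ put $|\xi-\eta|=k\rho$. Then $|\eta|=k(1+O(\rho))$ and $G(t|\eta|^2)=G(s)(1+O(\rho))$, so
\[
|\cN_1|\le G(s)\int_0^1(2\rho+C\rho^2)F(s\rho^2)\dd\rho\le\frac{G(s)}s\int_0^sF+C\kappa\widetilde F.
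\]
The first term on the right is $O(\kappa m)$ for $s\le1$, and at most $H+H/s$ for $s\ge1$. By \eqref{props},
\[
|\cN|\le H+C\kappa(1+s^{-1/2})\widetilde F.
\]
Now $\int_0^se^{-(s-\sigma)}H\dd\sigma\le H(s)+\int_0^se^{-(s-\sigma)}|H'|\dd\sigma$, and $|H'|\lesssim H/(1+s)\lesssim\kappa\widetilde F$. Since $|\widetilde F'|\lesssim\widetilde F/(1+s)$, we obtain $|\cB(f,g)|\le H+C\kappa\widetilde F$. This proves (b) once $C\kappa\le\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}(i)]
With $m=M/\tau$, definition \eqref{Theta} is equivalent to
\begin{equation}\label{Theta2}
m\int_0^{(\ln\tau)/\Theta}e^{Al}\dd l=1.
\end{equation}
Hence Lemma~\ref{lem:maj} applies with $S=\tau$. The inequality $e^{-x^2}\le2e^{-x}$ gives $e^{-(s-\sigma)/\tau}\le E(s,\sigma)$. Let $g[f]=e^{-s/\tau}g_0+\cI f$. If $|f|\le\tau F$, then $|g[f]|\le G$ by (a). By (b), the map $f\mapsto e^{-s}f_0+\cB(f,g[f])$ preserves the closed subset $\{|f|\le\tau F\}$ of $Z_\infty$.

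For two $\kappa_d$-tame pairs, the difference of the images is
\[
\cB(f-\tilde f,g[f])+\cB(\tilde f,\cI(f-\tilde f)).
\]
By Lemma~\ref{lem:B} its norm is at most $\frac12\|f-\tilde f\|_{Z_\infty}$ if $\kappa_d$ is small. For large $C_d$ our closed set consists of $\kappa_d$-tame pairs. Existence and uniqueness follow.

Suppose that the data are regular. If $f$ and $g$ are $O((1+k)^{-3})$, Lemma~\ref{lem:N} gives $\cN=O(k^{-1}(1+k)^{-3})$, hence $\cB=O(\sqrt t\,(1+k)^{-3})$. So on a short interval $(0,T)$ there is a solution with
\begin{equation}\label{local}
f=e^{-s}f_0+O\bigl(\sqrt t\,(1+k)^{-3}\bigr).
\end{equation}
For this solution $u$ is bounded. It is $\kappa_d$-tame if $T$ is small, so it agrees with the global solution. For $t\ge T$, $u$ is bounded by \eqref{tame}.
\end{proof}

\section{Finite time blowup for large $\tau$}\label{sec:blow}

In this section $d\ge3$ and all solutions are radial.

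\subsection{An a priori estimate for global solutions}

For $\ell>0$ let $X_\ell=\min\{r,2\ell\}\,x/r$. Let $\Pi_\ell$ be the Fourier projection on $\{k\le N_d/\ell\}$, where $N_d$ is a large constant.

\begin{lemma}\label{lem:poh}
Let $\psi\in H^2$ and $q,n\in L^2$ be radial, with $\Delta\psi=q-n$. Then, for all $\ell>0$,
\[
\|\nabla\psi\|^2\lesssim\ell^2\|q\|^2+\ell^2\|n_-\|^2+\Bigl|\int nX_\ell\cdot\nabla\psi\Bigr|+\|\nabla\Pi_\ell\psi\|^2.
\]
\end{lemma}

\begin{proof}
With $a(r)=\min\{r,2\ell\}$, integration by parts gives
\[
\int(q-n)X_\ell\cdot\nabla\psi=\frac12\int\Bigl(\frac{(d-1)a}r-a'\Bigr)\psi_r^2\ge\frac{d-2}2\int_{r<2\ell}\psi_r^2.
\]
Now let $r\ge2\ell$ and $b=|q|+n_-$. Since $(r^{d-1}\psi_r)_r\le r^{d-1}b$, the value of $r^{d-1}\psi_r$ at $r$ is bounded above by its values on $(r-\ell,r)$, and below by its values on $(r,r+\ell)$, up to the error $\int_{r-\ell}^{r+\ell}b\rho^{d-1}\dd\rho$. Average these bounds against smooth bumps, and integrate by parts in the contribution of $\psi-\Pi_\ell\psi$. This gives
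\[
|\psi_r(r)|\lesssim\frac1\ell\int_{r-\ell}^{r+\ell}\Bigl(\ell b+|\nabla\Pi_\ell\psi|+\frac{|\psi-\Pi_\ell\psi|}\ell\Bigr)\dd\rho.
\]
Square, integrate over $r\ge2\ell$, and add the first inequality. We conclude by absorption, using $\|\psi-\Pi_\ell\psi\|\le\ell N_d^{-1}\|\nabla\psi\|$ and $|\int qX_\ell\cdot\nabla\psi|\le2\ell\|q\|\|\nabla\psi\|$.
\end{proof}

Let $(u,\varphi)$ and $(\bar u,\bar\varphi)$ be smooth solutions with $u,\bar u>0$. Put $p=\ln u-\varphi$, so that $u_t=\nabla\cdot(u\nabla p)$, and define $\bar p$ likewise. Set
\begin{gather*}
n=u-\bar u,\qquad\psi=\varphi-\bar\varphi,\qquad P=p-\bar p,\qquad\cH=\int\Bigl(u\ln\frac u{\bar u}-n\Bigr),\\
\cE=\cH-\int n\psi+\frac12\|\nabla\psi\|^2,\qquad D=\tau\|\psi_t\|^2+\int u|\nabla P|^2,\qquad Q=\frac\tau t\|\psi\|^2.
\end{gather*}
The following decay condition, required locally uniformly in time, justifies the integrations by parts below.
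\begin{itemize}
\item[(D)] Both $u$ and $\bar u$ lie between two positive multiples of $(1+r)^{1/4-d}$. The functions $n$, $\psi$ and all spatial derivatives of positive order of $u,\bar u,\varphi,\bar\varphi$ are $O((1+r)^{-d-3/4})$.
\end{itemize}

\begin{proposition}\label{prop:apriori}
For each $K\ge1$ there is $\kappa_0=\kappa_0(d,K)>0$ with the following property. Let $\tau,t_1\ge1$. Suppose that both solutions exist on $[t_1,\infty)$ and satisfy there {\rm(D)} and
\begin{equation}\label{hyp}
t\bar u\le\kappa_0\tau,\qquad t|\bar u_t|/\bar u+\sqrt t\,|\nabla\bar p|+r|\nabla\bar\varphi|\le K,\qquad\psi\ge-K.
\end{equation}
Then, with $\Xi=|\cE(t_1)|+Q(t_1)$,
\[
\int_{t_1}^T\Bigl(D+\frac{\cH+Q}t\Bigr)\dd t\lesssim(T/t_1)^{1/50}\,\Xi\qquad\text{for all }T\ge t_1.
\]
\end{proposition}

No smallness is required of $(u,\varphi)$. Its role is played by global existence.

\begin{proof}
\emph{Step 1.} Let $0<\lambda\le1$, and let $X$ be a vector field with $|\nabla\cdot(\bar uX)|\le(d+3K)\bar u$ and $|X|\le2K\lambda\sqrt t$. We claim that for every $\delta>0$, if $\kappa_0$ is small in terms of $d,K,\delta$,
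\begin{equation}\label{field}
\Bigl|\int nX\cdot\nabla\psi\Bigr|\le\delta(\lambda^2tD+\cH+Q).
\end{equation}
Put $y=1-e^{-\psi}$ and $\Sigma=e^P(e^\psi-1)-\psi$. Since $u=\bar ue^{P+\psi}$,
\[
n\nabla\psi=\bar u\nabla\Sigma-uy\nabla P,\qquad\bar u\Sigma=ny+\bar u(y-\psi).
\]
So the left side of \eqref{field} is at most $\delta\lambda^2tD+C_{K,\delta}\int(|\bar u\Sigma|+uy^2)$. As $\psi\ge-K$, the last integrand is at most $C_K(|n|\min\{|\psi|,1\}+\bar u\psi^2)$. Apply Young's inequality
\[
na\le\bigl(u\ln(u/\bar u)-n\bigr)+\bar u(e^a-1-a)
\]
with $a$ a large multiple of $\pm\min\{|\psi|,1\}$. We obtain the bound $\delta(\lambda^2tD+\cH)+C_{K,\delta}\int\bar u\psi^2$, and $\int\bar u\psi^2\le\kappa_0Q$. This proves the claim.

\emph{Step 2.} Let $\ell=\lambda\sqrt{t/\tau}$. By \eqref{hyp}, Step 1 applies to $X_\ell$. Moreover $\ell^2\|n_-\|^2\le2\ell^2\|\bar u\|_\infty\cH\le2\kappa_0\cH$. Lemma~\ref{lem:poh} with $q=\tau\psi_t$, together with $\|\psi-\Pi_\ell\psi\|\le\ell\|\nabla\psi\|$, gives
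\[
\|\nabla\psi\|^2+\ell^{-2}\|\psi\|^2\lesssim\lambda^2tD+(\delta+\kappa_0)\cH+\delta Q+\ell^{-2}\|\Pi_\ell\psi\|^2.
\]
The term $\delta Q\le\delta\ell^{-2}\|\psi\|^2$ can be absorbed. Since $n=\tau\psi_t-\Delta\psi$,
\[
\cH-2\cE=-\cH+\|\nabla\psi\|^2+2\tau\int\psi\psi_t\le-\cH+\|\nabla\psi\|^2+\ell^{-2}\|\psi\|^2+\lambda^2tD.
\]
For small $\delta$ and $\kappa_0$ we deduce, with $C_0=C_0(d)$,
\begin{equation}\label{coerc}
\cH-2\cE\le C_0\bigl(\lambda^2tD+\ell^{-2}\|\Pi_\ell\psi\|^2\bigr)\qquad(0<\lambda\le1).
\end{equation}
In particular $\cH\le2\cE+C_0(tD+Q)$.

\emph{Step 3.} The equations give
\[
\cH'=-\int u\nabla P\cdot\nabla(P+\psi),\qquad\Bigl(\int n\psi\Bigr)'=\int n\psi_t-\int(u\nabla P+n\nabla\bar p)\cdot\nabla\psi.
\]
Hence $\cE'=-D+\int n\nabla\bar p\cdot\nabla\psi$. Step 1 applies to $X=t\nabla\bar p$ with $\lambda=1$, because $\nabla\cdot(\bar uX)=t\bar u_t$. With $\delta=1/(150(1+C_0))$ we get
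\[
\cE'\le-D+\frac{2\delta}t\cE+\frac1{150}\Bigl(D+\frac Qt\Bigr).
\]
Let $\theta=(t/t_1)^{-2\delta}$ and $J(t)=\int_{t_1}^t\theta D$. Since $\theta^{1/2}\|\psi\|\le\|\psi(t_1)\|+\int_{t_1}^t\theta^{1/2}\|\psi_t\|$, Hardy's inequality in time gives the first of the bounds
\begin{equation}\label{energy}
\int_{t_1}^t\theta Q\,\frac{{\rm d}t'}{t'}\le2Q(t_1)+8J,\qquad\theta\cE+\frac J2\le\Xi.
\end{equation}
The second follows from the first by integrating the differential inequality. If $J\le4\Xi$ for all $t$, the proposition follows from \eqref{energy} and $\theta\cH\le2\Xi+C_0\theta(tD+Q)$, since $3\delta\le1/50$.

\emph{Step 4.} Suppose instead that $J(t_2)>4\Xi$ for some $t_2$. Then $-\theta\cE\ge J/4$ for $t\ge t_2$. Below, $B$ denotes constants that may depend on $\tau$, $t_2$ and the solutions, but not on $t$ or $\lambda$.

Fix $t\ge t_2$, let $\rho^2=t(1+\int_{t_1}^tD)\le Bt^{1+2\delta}J(t)$, and put $N(t')=\int(u+\bar u)(t')(1+r/\rho)^{-1/2}\dd x$. Writing $\nabla p=\nabla P+\nabla\bar p$ we find $N'\le\rho^{-1}(\sqrt{ND}+Kt'^{-1/2}N)$, while $N(t_1)\le B\rho^{1/4}$ by (D). Gronwall's lemma for $\sqrt N$ yields
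\[
\sup_{[t_1,t]}N^2\le B\rho^{1/2}\le Bt^{1/3}J^{1/4}.
\]
The uniform probability measure $\mu_a$ on the sphere of radius $a$ satisfies $\|e^{\ell^2\Delta}\mu_a\|^2\lesssim\ell^{-d}(1+a/\ell)^{1-d}$. As $n$ is radial and $\ell\le\rho$, it follows that $\|\Pi_\ell n\|\lesssim\|e^{\ell^2\Delta}n\|\lesssim\ell^{-d/2}N$. By Duhamel's formula, $\|\Pi_\ell\psi(t)\|\le B+Bt\ell^{-d/2}\sup N$. Since $d\ge3$, we get
\[
\ell^{-2}\|\Pi_\ell\psi(t)\|^2\le B\lambda^{-d-2}t^{-1/6}J^{1/4}.
\]
Choose $\lambda^{-d-2}=(J(t)/J(t_2))^{3/4}$ and multiply \eqref{coerc} by $\theta$:
\[
J/2\le C_0\lambda^2tJ'+Bt^{-1/6}J.
\]
For large $t$ this gives $tJ'\ge B^{-1}J^{1+3/(2d+4)}$. Then $J$ becomes infinite in finite time, which is impossible for global solutions.
\end{proof}

\subsection{A subcritical and a supercritical solution}

We may assume $\eps\le1/2$ in Theorem~\ref{th:large}(ii). Let $\beta=\eps/(30d)$. Since $\Theta$ is homogeneous of degree one in $(M,A)$, it suffices to produce blowup at size $(1+\eps)(M,A)$ when $\Theta=1/(1+\beta/4)$. Put
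\[
L=\ln\tau,\qquad m=M/\tau,\qquad\kappa=A+1/L,\qquad R=\tau^{1/(60d)},\qquad t_1=\sqrt\tau.
\]
In the rest of this section constants may depend on $\eps$, and $o(1)$ refers to the limit $\kappa\to0$. By \eqref{Theta2},
\begin{equation}\label{norm}
m\int_0^{(1+\beta/4)L}e^{Al}\dd l=1,\qquad\text{so that}\quad\tau^{-o(1)}\le m\le1/L.
\end{equation}

Let $\Omega_\rho(k)=\rho k/\sqrt{1+\rho^2k^2}$ and $\omega=\Omega_{\sqrt\tau}^{\,d-9/4}$. Define two sets of regular data by
\begin{align*}
\bar f_0&=Me^{-3k}\omega,&f_0&=\bar f_0+\eps Me^{-3k}\Omega_R^{\,d-2},\\
\bar g_0&=Ae^{-3k}\Omega_{\sqrt\tau}^{\,d},&g_0&=\bar g_0+\eps Ae^{-3k}\Omega_R^{\,d},
\end{align*}
with $\varphi_0,\bar\varphi_0$ vanishing at infinity. They have sizes $(M,A)$ and $(1+\eps)(M,A)$, and $f_0\le2\bar f_0$. The Fourier transforms of $\bar u_0$, $\bar\varphi_0$, $u_0-\bar u_0$, $\varphi_0-\bar\varphi_0$ are completely monotone in $k^2$. These four functions are thus mixtures of Gaussians, hence nonnegative and radially nonincreasing.

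The behaviour at $k=0$ shows that $\bar u_0$ is asymptotic to a multiple of $r^{1/4-d}$, with derivatives $O(r^{-d-3/4})$. The other three functions and their derivatives are $O(r^{-d-1})$. The derivatives and differences in (D) solve linear parabolic systems with bounded coefficients, and the heat semigroup preserves polynomial weights. By Duhamel's formula and Gronwall's lemma they remain $O(r^{-d-3/4})$, and so do $u_t$ and $\bar u_t$. Thus (D) holds as long as the solutions exist.

\begin{lemma}\label{lem:two}
For small $\kappa$, the solution $(\bar u,\bar\varphi)$ is global and $(u,\varphi)$ exists on $[0,t_1]$. For $1\le t\le t_1$,
\begin{gather}
0\le\varphi-e^{t\Delta/\tau}\varphi_0\lesssim1,\qquad\varphi-e^{t\Delta/\tau}\varphi_0\lesssim\kappa\quad\text{if }r\ge\sqrt t,\label{t1}\\
tu\lesssim\kappa\tau,\qquad t|u_t|/u+\sqrt t\,|\nabla p|+r|\nabla\varphi|\lesssim1,\label{t2}\\
ue^{-\varphi}=(1+O(\kappa))\,e^{-\varphi(\sqrt t,t)}\,e^{t\Delta}u_0\quad\text{if }r\le\sqrt t.\label{t3}
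\end{gather}
The same estimates hold for $(\bar u,\bar\varphi)$ for all $t\ge1$. Moreover $\bar u\ge\tau^{1-o(1)}/t$ if $r\le\sqrt t$ and $1\le t\le\tau$, and $|\cE(t_1)|+Q(t_1)\le\tau^{7/8}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Fourier bounds.} By \eqref{norm}, Lemma~\ref{lem:maj} applies to $(m,A)$ with $S=\tau$ and with $\beta/20$ in place of $\eps$. This gives the global solution. By the triangle inequality the iteration also preserves a factor $e^{-2k}$.

For the other solution, multiply $f$ and $g$ by $e^{(2-\sqrt{t/t_1})k}$, for $t\le2t_1$. By the triangle inequality this does not worsen the bound for $\cB$. It produces the factor $e^{-(\sqrt s-\sqrt\sigma)/\sqrt{t_1}}$ in the equation for $g$. We can therefore use Lemma~\ref{lem:maj} with $S=t_1$, for $(1+\eps)(m,A)$ and with $1/5$ in place of $\eps$.

Both solutions are $O(\kappa)$-tame, so $tu\lesssim\kappa\tau$, and both satisfy
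\begin{equation}\label{F1}
|g|\lesssim\kappa,\qquad|\cI f|\lesssim L^{-1}\min\{s,1,(\tau/s)^{1/4}\}.
\end{equation}
The weights $w=\omega(k/\sqrt{1+s})$ and $\Omega_R^{d-2}$ are admissible. Apply Lemma~\ref{lem:B} with the first weight to \eqref{mild}, and with the second to
\[
f-\bar f=e^{-s}(f_0-\bar f_0)+\cB(f-\bar f,g)+\cB(\bar f,g-\bar g).
\]
The terms containing the unknown weighted norm have a factor $O(\kappa)$ and can be absorbed. To make this norm finite, first replace the weight by its maximum with a positive constant, and then let the constant tend to zero. We obtain
\begin{gather}
|e^{-s}f_0|\lesssim Mw(1+s)^{-2},\qquad|f-e^{-s}f_0|\lesssim\kappa Mw(1+s)^{-3/4},\label{F2}\\
|f-\bar f|\lesssim\tau\,\Omega_R^{d-2}(1+s)^{-3/4},\qquad|g-\bar g|\lesssim\Omega_R^d+\Omega_R^{d-2}s^{1/3},\label{F3}
\end{gather}
where \eqref{F2} holds for both solutions.

\emph{Step 2: derivatives.} The bounds \eqref{F1}--\eqref{F3} persist when $(k\partial_k)^i(t\partial_t)^j$ is applied to the functions on the left, with constants depending on $i,j$. To see this we use the parameter trick of \cite{Ang}. For $(\lambda,z)\in\mathbb C^2$ near $(1,1)$, consider \eqref{mild} with data $f_0(\lambda k)$, $g_0(\lambda k)$, and with $zk^2$ in place of $k^2$ in the exponentials and in the prefactors of $\cI$ and $\cB$.

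We have $|e^{-3\lambda k}|\le e^{-2k}$ and $|\Omega_\rho(\lambda k)|\le(1+C|\lambda-1|)\Omega_\rho(k)$. With $a=|z|/\operatorname{Re}z$, the moduli $a^2|f|$ and $a|g|$ obey the original integral inequalities in the time $t\operatorname{Re}z$. So $m$ and $A$ are only multiplied by a factor close to $1$, and both uses of \eqref{sub} had room to spare. Thus Step 1 holds uniformly in a fixed complex neighbourhood of $(1,1)$. There the solution is holomorphic, as a uniform limit of the iterates. For real parameters it equals $(f,g)(\lambda k,zt/\lambda^2)$, by uniqueness. Cauchy's estimates prove the claim.

\emph{Step 3: pointwise bounds.} Suppose that $\widehat v=k^{-d}b(k)$ and $|(k\partial_k)^ib|\le C_i\Phi$ for all $i$, with $\Phi$ doubling. Dyadic decomposition and integration by parts give
\begin{equation}\label{symbol}
|\nabla^jv(x)|\lesssim\int_0^\infty k^j\Phi(k)(1+kr)^{-2d}\,\frac{{\rm d}k}k\qquad(j=0,1).
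\end{equation}
We treat both solutions at once. Applied to \eqref{F1}, this gives \eqref{t1}, $r|\varphi_r|\lesssim\kappa$ and $t|\varphi_t|\lesssim1$; for the last bound note also that $t|\partial_te^{t\Delta/\tau}\varphi_0|\lesssim A$. Let
\[
h=e^{t\Delta}u_0,\qquad h_*(r,t)=\frac M{t+r^2}\;\omega\bigl((t+r^2)^{-1/2}\bigr).
\]
For $\partial\in\{1,\,r\partial_r,\,t\partial_t,\,(t\partial_t)^2\}$, estimates \eqref{F2} and \eqref{symbol} give
\begin{equation}\label{point}
|\partial h|\lesssim h_*,\qquad|\partial(u-h)|\lesssim\kappa\,h_*\,(1+\sqrt t/r)^{1/2}.
\end{equation}

We also have $h\gtrsim h_*$ for $t\ge1$. Indeed, let $\rho\ge\sqrt t$. Since $\widehat h\ge0$, Parseval's formula gives $\int he^{-r^2/\rho^2}\dd x\gtrsim\rho^dh_*(\rho,t)$. By \eqref{point}, the ball $r\le c\rho$ contributes at most $Cc^{1/4}\rho^dh_*(\rho,t)$. As $h$ is radially nonincreasing, $h(c\rho,t)\gtrsim h_*(\rho,t)$ for a small $c$, and the claim follows.

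For $r\ge\sqrt t$ we now have $u=(1+O(\kappa))h$, and \eqref{t2} follows from \eqref{point}. For $r\le r_0:=\sqrt t$ we use the flux
\[
\mathsf j=up_r=r^{1-d}\int_0^ru_t\,\rho^{d-1}\dd\rho.
\]
By \eqref{point} and the analogous formula for $h_r$,
\[
|h_r|\lesssim h_*\frac rt,\qquad\kappa^{-1}|\mathsf j-h_r|+|\mathsf j|+t|\mathsf j_t|\lesssim h_*\,\frac rt\Bigl(\frac{r_0}r\Bigr)^{1/2}.
\]
The function $W=e^{\varphi(r_0,t)-\varphi(r,t)}$ satisfies $|\ln W|\lesssim\kappa\ln(r_0/r)$, hence $|W-1|\lesssim\kappa(r_0/r)^{1/2}$. Therefore
\[
uW=u(r_0,t)-\int_r^{r_0}W\mathsf j\dd\rho=h+O(\kappa h_*),
\]
which is \eqref{t3}. It also gives $|p_r|=|\mathsf j|/u\lesssim t^{-1/2}$. Differentiating the first equality in $t$, with $r_0$ frozen, gives $t|(uW)_t|\lesssim h_*$, and so $t|u_t|\lesssim u$. This proves \eqref{t2}. Finally $0\le\bar\varphi\lesssim1+AL$, so $\bar u\ge\tau^{-o(1)}h_*$ everywhere. This contains the stated lower bound.

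\emph{Step 4: the energy at $t=t_1$.} By \eqref{F3} and \eqref{symbol},
\[
|n|\lesssim\tau R^d\min\bigl\{t_1^{-3/4}r^{-1/2}(1+r)^{2-d},\ r^{-d}\bigr\},
\]
while $\bar u\ge\tau^{1-o(1)}t_1^{-1}(1+r/\sqrt{t_1})^{1/4-d}$. Splitting at $r=\sqrt{t_1}$, we get
\[
\cH\le\int n^2/\bar u\le\tau^{1+o(1)}R^{2d}t_1^{-1/2}.
\]
Plancherel's formula, \eqref{F3} and $|g-\bar g|\lesssim1$ give $\|\psi\|^2+\|\nabla\psi\|^2\lesssim R^dt_1^{2/3}$. Also $|\int n\psi|\le\int n^2/\bar u+Q$. Hence $|\cE|+Q\le\tau^{1+o(1)}R^{2d}t_1^{-1/3}=\tau^{13/15+o(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:large}(ii)}

Suppose that $(u,\varphi)$ is global. Since $\varphi\ge e^{t\Delta/\tau}\bar\varphi_0$, estimate \eqref{t1} for $\bar\varphi$ gives $\psi\ge-C$. By Lemma~\ref{lem:two}, Proposition~\ref{prop:apriori} applies for small $\kappa$, and
\[
\int_{t_1}^\tau\Bigl(D+\frac{\cH+Q}t\Bigr)\dd t\le\tau^{9/10}.
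\]
The function $v=e^{P/2}-1$ satisfies $\bar u|\nabla v|^2\lesssim u|\nabla P|^2$ and $\bar uv^2\lesssim(\sqrt u-\sqrt{\bar u})^2+\bar u\psi^2$. Sobolev's inequality on the ball $B_{\sqrt t}$ and the lower bound for $\bar u$ give, for $t_1\le t\le\tau$,
\[
\|v\|_{L^2(B_1)}^2\lesssim\int_{B_{\sqrt t}}\Bigl(|\nabla v|^2+\frac{v^2}t\Bigr)\le\tau^{-1+o(1)}(tD+\cH+Q).
\]
Consequently
\begin{equation}\label{close}
\int_{t_1}^\tau\|v\|_{L^2(B_1)}\frac{{\rm d}t}t\le\tau^{-1/20+o(1)}.
\end{equation}

Let $V=e^{\varphi_0(0)-\varphi}$. Then $\tau V_t\le\Delta V-Vu$. The first and second derivatives of $\varphi_0$ are $O(A)$. So $e^{t\Delta/\tau}\varphi_0=\varphi_0+O(A)$ for $t\le\tau$, and $0<V\le1+o(1)$ on $B_1\times[0,\tau]$. Test the inequality against a fixed $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\int\chi=1$:
\begin{equation}\label{kaplan}
\frac1\tau\int_0^{\kappa\tau}\!\!\int\chi Vu\dd x\dd t\le1+o(1).
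\end{equation}

We now bound the left side from below. Let
\[
\Lambda(t)=\ln t+\eps\ln\min\{t,R^2\},\qquad\mathcal T=(1/\kappa,\kappa R^2)\cup(R^2,\kappa\tau).
\]
Let $j(kr)$ be the mean of $e^{i\xi\cdot x}$ over $|\xi|=k$. It satisfies $j(a)=1+O(a^2)$ and $j(a)=O(1/a)$. From the formulas for the data,
\begin{align*}
\varphi_0(0)-\varphi_0(\sqrt t)&=2\int_0^\infty g_0(k)\bigl(1-j(k\sqrt t)\bigr)\frac{{\rm d}k}k=A\Lambda(t)+O(A)&&(1\le t\le\tau),\\
e^{t\Delta}u_0&=2\int_0^\infty f_0(k)e^{-tk^2}j(kr)\,k\dd k=(1+o(1))M\Lambda'(t)&&(t\in\mathcal T,\ r\le1),
\end{align*}
except that for $t>R^2$ we only claim, and only need, the lower bound in the second line. That lower bound also holds for $e^{t\Delta}\bar u_0$ when $t>R^2$.

For $t\le t_1$ we apply \eqref{t1} and \eqref{t3} to $(u,\varphi)$. For $t>t_1$ we apply them to $(\bar u,\bar\varphi)$, using $ue^{-\varphi}=e^P\bar ue^{-\bar\varphi}$, $e^P\ge1-2|v|$ and $\bar\varphi_0\le\varphi_0$. On $B_1\times\mathcal T$ we obtain
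\[
\frac{Vu}\tau\ge(1-o(1))\,m\,e^{A\Lambda}\Lambda'\,\bigl(1-2|v|\mathbf 1_{t>t_1}\bigr).
\]
Since $me^{A\Lambda}\le\tau^{o(1)}$, the term containing $v$ contributes $o(1)$ to \eqref{kaplan}, by \eqref{close}. The set $\Lambda(\mathcal T)\subset(0,\infty)$ has measure $(1+\beta)L-O(\ln L)\ge(1+\beta/2)L$. As $e^{Al}$ is nondecreasing, \eqref{kaplan} and \eqref{norm} yield
\[
1+o(1)\ge m\int_0^{(1+\beta/2)L}e^{Al}\dd l\ge\frac{1+\beta/2}{1+\beta/4}.
\]
This is false for small $\kappa$. Hence $(u,\varphi)$ blows up.\qed

\section{Study of {\rm(PP)} for small $\tau$}

\begin{theorem}\label{th:small}
\begin{itemize}
\item[(i)] Let $d\ge2$ and $0<\tau\le1$. There is $C_d$ such that, if
\[
\tau A\le1/C_d,\qquad M\le\tau^{C_d\tau A}/C_d,
\]
then for all data of size $(M,A)$ the system {\rm(PP)} has a global mild solution $u\in\mathcal X\cap\mathscr Y_{d-4/3}$. It is unique among those with $f$ in a ball of $Z_2$. If the data are regular, there is no blowup. In particular, this applies whenever
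\[
M\le c,\qquad A\le\frac c{\tau\ln(e/\tau)}.
\]
\item[(ii)] Let $d\ge3$ and $0<M\le1$. If $\tau$ is small enough, depending on $d$ and $M$, and
\[
A\ge\frac{C_d\ln(2/M)}{\tau|\ln\tau|},
\]
then the solution blows up for some regular radial data of size $(M,A)$ with $u_0>0$.
\end{itemize}
\end{theorem}

Write $\varphi^0=e^{t\Delta/\tau}\varphi_0$, $g^0=e^{-s/\tau}g_0$ and $\mathcal Lf=\cB(f,g^0)$. In \cite{BBB1}, condition \eqref{old2} serves to make $\mathcal L$ small. We shall invert $1-\mathcal L$ without smallness, using the transport structure.

\begin{lemma}\label{lem:loss}
There is $C_2=C_2(d)$ such that, if $0<\tau\le1$ and $\nu:=C_2\tau A\le1$, then every solution $f\in Z_2$ of $f=\mathcal Lf+e^{-s}f_0+\cB(f_1,g_1)$ satisfies
\[
\|f\|_{Z_2}\lesssim\tau^{-\nu}\bigl(\sup|f_0|+b\bigr),\qquad b=\|f_1\|_{Z_2}\sup_{k,t}\,[g_1]_2.
\]
\end{lemma}

\begin{proof}
We may assume $A>0$. Let $a(s)=(s(s+\tau))^{-1/2}$ and
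\[
\Psi(s)=(1+s)^{-3/4}\exp\Bigl(\nu\int_0^{\min\{s,1\}}a\Bigr)\approx(1+s)^{-3/4}\Bigl(1+\frac{\min\{s,1\}}\tau\Bigr)^\nu.
\]
The quantity $N=\sup[f]_2/\Psi$ is finite. Fix $k$, and a smooth real cutoff $\chi$ equal to $1$ on $\{1/2\le|\xi|\le2\}$ and supported in $\{1/4\le|\xi|\le4\}$. Put $v=\chi(\cdot/k)\widehat u$, and regard $U=k^{d/2-2}\|v\|\gtrsim[f]_2(k)$ as a function of $s=tk^2$.

In $\frac12\frac{\rm d}{{\rm d}t}\|v\|^2$, the frequencies $|\eta|\le k/8$ of $\varphi^0$ contribute
\[
(2\pi)^{-d}\operatorname{Re}\iint_{|\eta|\le k/8}\overline{v(\xi)}\,\chi(\xi/k)\,(\xi\cdot\eta)\,\widehat{\varphi^0}(\eta)\,\widehat u(\zeta)\dd\xi\dd\zeta,\qquad\eta=\xi-\zeta.
\]
Here $\chi(\xi/k)\,\xi\cdot\eta=\frac12\chi(\zeta/k)(|\xi|^2-|\zeta|^2)+O(|\eta|^2)$. Since $\varphi^0$ is real, exchanging $\xi$ and $\zeta$ shows that the first term gives a purely imaginary integral. For the remainder we use
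\[
\int_{|\eta|\le k}|\eta|^2|\widehat{\varphi^0}|\dd\eta\lesssim k^2\,\frac{\tau A}{\tau+s}\le k^2\tau A\,a(s).
\]

The other frequencies lie in the regions of $\cN_1$ and $\cN_3$. We apply Lemma~\ref{lem:N} with the majorants $N\Psi(s)$ and $G(s)=CA(1+s/\tau)^{-2}\lesssim\tau A/(\tau+s)$. We have $\Psi(s\rho^2)\le\rho^{-3/2}\Psi(s)$ for $\rho\le1$, and $\Psi(s\rho^2)\lesssim\Psi(s)(\tau+s\rho^2)/(\tau+s)$ for $\rho\ge1$. The resulting bound is a constant times
\[
N\Psi G\Bigl(1+\int_1^\infty\frac{\tau+s}{\tau+s\rho^2}\dd\rho\Bigr)\lesssim\tau A\,a\,N\Psi.
\]
Altogether,
\[
U'+U/16\lesssim\tau A\,a\,N\Psi+b\,(1+s^{-1/2})(1+s)^{-3/4}.
\]
The definition of $\Psi$ gives $\int_0^se^{-(s-\sigma)/16}a\Psi\dd\sigma\lesssim\Psi(s)/\nu$. Hence $N\lesssim\sup|f_0|+b+N/C_2$, and the last term is absorbed if $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}(i)]
By \eqref{B1}, $\mathcal L$ is bounded on $Z_2$. If $0\le\theta\le1$ and $(1-\theta\mathcal L)f=f_1$, then $f-f_1=\theta\mathcal L(f-f_1)+\cB(f_1,\theta g^0)$. So Lemma~\ref{lem:loss} bounds $\|f\|_{Z_2}$ by a multiple of $\|f_1\|_{Z_2}$, uniformly in $\theta$. By the method of continuity, $1-\mathcal L$ is invertible.

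Minkowski's inequality gives $\sup[\cI f]_p\lesssim\|f\|_{Z_p}$, uniformly in $\tau$. By Lemma~\ref{lem:loss}, the map
\[
f\mapsto(1-\mathcal L)^{-1}\bigl(e^{-s}f_0+\cB(f,\cI f)\bigr)
\]
is a contraction of the ball $\|f\|_{Z_2}\le c\tau^\nu$ when $M\le c'\tau^{2\nu}$. This gives a solution $(f,g)$, unique in that ball.

To see that $f\in Z_\infty$, take the splitting parameter $\gamma$ small and write $f=f_*+Tf$, where
\[
f_*=e^{-s}f_0+\cB_1(f,g^0)+\cB_3(f,g),\qquad T\tilde f=\cB_1(f,\cI\tilde f)+\cB_2(\tilde f,g).
\]
By Lemma~\ref{lem:N}, $f_*\in Z_\infty$, and the norm of $T$ on both $Z_2$ and $Z_\infty$ is $O(\gamma^{1/2}\|f\|_{Z_2}+\gamma\sup[g]_2)$. For small $\gamma$ we get $f=\sum_jT^jf_*\in Z_\infty$, so $u\in\mathcal X\cap\mathscr Y_{d-4/3}$.

For regular data, $f$ agrees with \eqref{local} for a short time, by uniqueness. Hence $f$ and $g$ are $O((1+k)^{-3/2})$ for all times. Lemma~\ref{lem:N} improves this to $f=O((1+k)^{-5/2})$. So $\widehat u$ is bounded in $L^1$, and there is no blowup.
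\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}(ii)]
We let the drift $\nabla\varphi^0$ compress a wide Gaussian before diffusion has time to act. Let $\mu$ be a large mass, depending only on $d$, and take
\[
u_0=\mu\,(2\pi R^2)^{-d/2}e^{-r^2/(2R^2)},\qquad g_0=A\,\mathbf 1_{\{\tau^{1/2}\le k^2\le\tau^{1/4}\}},\qquad A=\frac{4d\ln R}{\tau|\ln\tau|}.
\]
Since $|f_0|\lesssim\mu R^{2-d}$, we can choose $R\ge2$ with $|f_0|\le M$ and $\ln R\lesssim\ln(2/M)$. Suppose that the solution is global. In this proof $O(\cdot)$ and $o(1)$ refer to $\tau\to0$ with $\mu,R$ fixed. Put $\phi=\varphi-\varphi^0$, so that $|\widehat\phi|\le\mu k^{-2}$, and let
\[
t_1=\tau^{1/4},\qquad I=\int ur^2,\qquad\mathcal F=\int u\ln u-\int u\phi+\frac12\|\nabla\phi\|^2.
\]

\emph{Step 1: compression.} The function
\[
b(t)=-\frac1d\Delta\varphi^0(0,t)=\frac Ad\int_{\tau^{1/2}}^{\tau^{1/4}}e^{-t\sigma/\tau}\dd\sigma
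\]
satisfies $\int_0^\infty b=\ln R$. As $g_0\ge0$ is radial, $|\nabla^2\varphi^0|\lesssim b$, $|\Delta\varphi^0|\le db$ and $|\nabla\varphi^0+bx|\lesssim\tau^{1/8}br^2$. For $t\ge t_1/2$, both $b$ and $\|\nabla\varphi^0\|_\infty$ are $o(1)e^{-t}$. The usual energy and heat kernel estimates give
\[
\frac{\rm d}{{\rm d}t}\|u\|_{L^{2d}}\lesssim(b+\|\nabla\phi\|_\infty^2)\|u\|_{L^{2d}},\qquad\|\nabla\phi(t)\|_\infty\lesssim\mu+\sup_{[0,t]}\|u\|_{L^{2d}}.
\]
By a continuity argument, $\|u\|_{L^{2d}}$ and $\|\nabla\phi\|_\infty$ are $O(1)$ on $[0,t_1]$. So is $\int ur^4$, since $|\nabla\varphi^0|\lesssim br$. On this interval we then have
\[
I'=-2bI+O(1+\tau^{1/8}b),\qquad\Bigl(\int u\ln u\Bigr)'\le d\mu b+O(1).
\]
At $t=t_1$ this gives $I=d\mu+o(1)$ and $\int u\ln u\le\mu\ln\mu$. In particular $\widehat u\ge\mu/2$ for $k\le c$.

On $[t_1/2,t_1]$ we have $\widehat u_t=O(1+k^2)$, and $t_1/\tau\to\infty$. By Duhamel's formula, $(\widehat u-k^2\widehat\phi)(t_1)$ tends to zero for each $\xi\ne0$, and it is bounded in $L^2\cap L^\infty$. As $d\ge3$, it follows that $\|u+\Delta\phi\|_{\dot H^{-1}}=o(1)$ at $t_1$. Thus, for large $\mu$,
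\[
\mathcal F(t_1)=\int u\ln u-\frac12\|u\|_{\dot H^{-1}}^2+\frac12\|u+\Delta\phi\|_{\dot H^{-1}}^2\le-c\mu^2.
\]

\emph{Step 2: collapse.} For $t\ge t_1$ put
\[
p=\ln u-\phi,\qquad D=\tau\|\phi_t\|^2+\int u|\nabla p|^2,\qquad J=\mu^2+\int_{t_1}^tD.
\]
Then $\mathcal F'\le-\frac12D+\frac\mu2\|\nabla\varphi^0\|_\infty^2$ and $(\sqrt I)'\le\sqrt D+\sqrt\mu\,\|\nabla\varphi^0\|_\infty$. Given $T\ge1$, we therefore have $\mathcal F\le-cJ$ and $I\lesssim TJ$ on $[t_1,t_1+T]$. Use $-\int u\ln u\le\delta I+C_\delta$, with $\delta$ a small multiple of $1/T$. If $\mu$ is large in terms of $d$ and $T$, we get $J\lesssim\int u\phi$, with a constant independent of $T$.

On the other hand, for every $\ell>0$,
\[
\Bigl|\int uX_\ell\cdot\nabla\phi\Bigr|=\Bigl|\int u\,(\nabla\cdot X_\ell+X_\ell\cdot\nabla p)\Bigr|\lesssim\mu+\ell^2D.
\]
Also $\|\tau\phi_t\|^2\le D$, and $\|\nabla\Pi_\ell\phi\|^2+|\int u\,\Pi_\ell\phi|\lesssim\mu^2\ell^{2-d}$. Lemma~\ref{lem:poh} with $n=u$ now gives
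\[
\int u\phi=\int u\,\Pi_\ell\phi+\int(\tau\phi_t-\Delta\phi)(\phi-\Pi_\ell\phi)\lesssim\mu+\ell^2D+\mu^2\ell^{2-d}.
\]
Take $\ell^{d-2}$ to be a large multiple of $\mu^2/J$. For large $\mu$, the function $y=J/\mu^2$ then satisfies $y'\ge cy^{d/(d-2)}$ and $y(t_1)=1$, with $c=c(d)$. This is impossible on $[t_1,t_1+T]$ if $T=T(d)$ is large. Choosing first $T$, then $\mu$, then $R$, and finally $\tau$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).

\bibitem{BaChDa} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BBB1} P. Biler, A. Boritchev, L. Brandolese, Large global solutions of the parabolic-parabolic Keller--Segel system in higher dimensions, arXiv:2203.09130.

\bibitem{BBB2} P. Biler, A. Boritchev, L. Brandolese, Sharp well-posedness and blowup results for parabolic systems of the Keller--Segel type, arXiv:2206.10399.

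\bibitem{BCGK} P. Biler, M. Cannone, I. Guerra, G. Karch, Global regular and singular solutions for a model of gravitating particles, \emph{Math. Ann.} 330 (2004).

\bibitem{BCD} P. Biler, L. Corrias, J. Dolbeault, Large mass self-similar solutions of the parabolic-parabolic Keller--Segel model of chemotaxis, \emph{J. Math. Biol.} 63 (2011), 1--32.

\bibitem{BGK} P. Biler, I. Guerra, G. Karch, Large global-in-time solutions of the parabolic-parabolic Keller--Segel system on the plane, arXiv:1401.7650.

\bibitem{CEM} L. Corrias, M. Escobedo, J. Matos, Existence, uniqueness and asymptotic behavior of the solutions to the fully parabolic Keller--Segel system in the plane, arXiv:1403.2550.

\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979).

\bibitem{Kap} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963).

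\bibitem{LJS} Y. Le Jan, A.-S. Sznitman, Stochastic cascades and 3-dimensional Navier--Stokes equations, \emph{Probab. Theory Related Fields} 109 (1997).

\bibitem{Lem} P. G. Lemari\'e-Rieusset, Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller--Segel equations in the whole space, \emph{Adv. Differential Equations} 18 (2013).

\bibitem{LZ} K. Lin, W. Zhang, Finite-time blow-up criterion for the fully parabolic Keller--Segel system in higher dimension, arXiv:2612.01090.

\bibitem{Miz} N. Mizoguchi, Criterion on initial energy for finite-time blowup in parabolic-parabolic Keller--Segel system, \emph{SIAM J. Math. Anal.} 52 (2020), 5840--5864.

\bibitem{Rac} A. Raczy\'nski, Stability property of the two-dimensional Keller--Segel model, \emph{Asymptot. Anal.} 61 (2009).

\bibitem{Wi1} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \emph{J. Math. Pures Appl.} 100 (2013); arXiv:1112.4156.

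\bibitem{Wi2} M. Winkler, Single-point blow-up in the Cauchy problem for the higher-dimensional Keller--Segel system, \emph{Nonlinearity} 33 (2020), 5007--5048.

\end{thebibliography}
\end{document}
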